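\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[A short proof of the Abakumov--Gordon theorem]{Common hypercyclic vectors for multiples of the backward shift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Common hypercyclic vector, backward shift, Liouville number}
\subjclass[2020]{47A16, 47B37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abakumov and Gordon that the operators $zB$, $|z|>1$, where $B$ is the backward shift on $\ell^2$, share a dense set of hypercyclic vectors. It uses neither a covering of the parameter set nor a rotation theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}

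\section{Introduction}

This note concerns vectors whose orbits are dense under uncountably many operators at once.

A vector $x$ in a Banach space $X$ is \emph{hypercyclic} for a bounded operator $T$ if the set $\{T^nx : n\ge0\}$ is dense in $X$. The basic example comes from the backward shift
$$
B(a_0,a_1,a_2,\dots)=(a_1,a_2,\dots)
$$
on the complex space $\ell^2$. Rolewicz \cite{R} showed that $zB$ has a hypercyclic vector when $|z|>1$, and Salas \cite{Sa} asked whether one vector can serve for all such $z$. Abakumov and Gordon \cite{AG} constructed one, and Peris independently answered the question for real multiples (see the account in \cite{CEMM}). We prove the result in the stronger form due to Costakis and Sambarino \cite{CS}.

\begin{thm}
There is a dense $G_\delta$ subset of $\ell^2$ every element of which is hypercyclic for all the operators $zB$, $z\in\C$, $|z|>1$.
\end{thm}

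The standard proof goes through the criterion of \cite{CS}; see \cite[Chapter 11]{GP}, and \cite{BM,ChS,CEMM} for other criteria. One fixes an interval $[a,b]\subset(1,\infty)$ and a ball, and considers the vectors whose orbit under $\lambda B$ meets the ball for every $\lambda\in[a,b]$. This set is open by compactness. To prove that it is dense, one cuts $[a,b]$ into pieces whose lengths are terms of a harmonic series, builds a block of coordinates for each piece, and estimates the effect of the other blocks. Complex multiples are then reached by the theorem of Le\'on-Saavedra and M\"uller \cite{LM} that $T$ and $e^{i\theta}T$ have the same hypercyclic vectors.

The proof below has none of these steps. The $G_\delta$ set is defined by one inequality in which $z$ does not occur. The number $z$ is fixed only afterwards, so no estimate has to be uniform in $z$, and complex $z$ needs no separate treatment. The only result used without proof is Baire's theorem. We also write down a common hypercyclic vector explicitly.

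The closest earlier work is that of Shkarin \cite{Sh}. His criterion for the multiples of an operator (Theorem 1.6 in the arXiv version) is based on eigenvectors of its powers, and the idea of using small multiples of such vectors should be credited to him. His framework still relies on covering compact parameter intervals and on \cite{LM}. The last step of our proof is a special case of a theorem of Charpentier, Ernst and Menet \cite{CEM}, which extends \cite{LM} from the circle to annuli. We need only the case of an operator already known to be hypercyclic, where a few lines suffice; we claim no priority for this observation. Our inequality and our explicit vector are modelled on Liouville numbers \cite[Chapter 2]{O}. The contribution of this note is that such an inequality removes the parameter from the construction.

Throughout, $\N=\{1,2,\dots\}$, $\|\cdot\|$ is the norm of $\ell^2$, and $S$ is the isometry $S(a_0,a_1,\dots)=(0,a_0,a_1,\dots)$. A vector is \emph{finite} if it has finitely many nonzero coordinates. Such a vector is annihilated by all high powers of $B$.

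\section{Scheme of the proof}

\subsection{Preliminary remarks}\label{rol}
We recall the usual proof of Rolewicz's theorem. Let $|z|>1$ and let $V$ be a nonempty open set. If $u$ is finite and $v\in V$, the open set $\bigcup_n(zB)^{-n}(V)$ contains $u+z^{-n}S^nv$ for all large $n$, and these vectors tend to $u$. Hence this open set is dense. Letting $V$ run through a countable base, we obtain from Baire's theorem a hypercyclic vector for $zB$.

\subsection{Main idea}
Suppose that $(zB)^Np=\zeta p$ with $2\le|\zeta|\le4$. Under iteration of $zB$, the small vector $4^{-r}p$ grows back to $p$, up to a scalar of modulus between $1$ and $4$, at a time comparable to $r$. A vector whose tail is superexponentially close to the tail of $4^{-r}p$ does almost the same. The unknown scalar is harmless if we aim at a hypercyclic vector, because its nonzero multiples are hypercyclic too.

\subsection{Notation}
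Let $\cP$ be the countable set of vectors
$$
p=(v,\rho v,\rho^2v,\dots),\qquad N\in\N,\quad v\in(\Q+i\Q)^N,\quad \rho\in\Q\cap(0,1),
$$
where blocks of length $N$ are written one after another. Such a vector satisfies $B^Np=\rho p$. For $|z|>1$, let $\cP_z$ be the set of those $p\in\cP$ for which
\begin{equation}\label{eig}
(zB)^Np=\zeta p\quad\text{for some $N\in\N$ and $\zeta\in\C$ with }2\le|\zeta|\le4 .
\end{equation}

\begin{lem}\label{dense}
The set $\cP_z$ is dense in $\ell^2$.
\end{lem}

\begin{proof}
Let $v$ be a finite vector with coordinates in $\Q+i\Q$. For large $N$, regard $v$ as a block of length $N$ and choose a rational $\rho$ with $2\le|z|^N\rho\le4$. Then $\rho<1$, and $p=(v,\rho v,\dots)$ satisfies \eqref{eig} with $\zeta=z^N\rho$. Moreover, $\|p-v\|\le\|v\|\rho/(1-\rho)\to0$ as $N\to\infty$.
\end{proof}

\section{Main construction}

Let $\cL$ be the set of all $f\in\ell^2$ such that, for every $p\in\cP$ and every $\epsilon>0$, there is $r\in\N$ with
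\begin{equation}\label{L}
\|B^r(f-4^{-r}p)\|<\epsilon^{\,r}.
\end{equation}

\begin{lem}\label{baire}
The set $\cL$ is a dense $G_\delta$ subset of $\ell^2$.
\end{lem}

\begin{proof}
For fixed $p$ and $\epsilon$, the vectors $f$ that satisfy \eqref{L} for some $r$ form an open set. If $u$ is finite, this set contains $u+4^{-r}p$ for all large $r$, so it is dense. Intersect over $p\in\cP$ and $\epsilon=1,\frac12,\frac13,\dots$, and apply Baire's theorem.
\end{proof}

\section{Common hypercyclic vectors}

Fix $f\in\cL$ and $z\in\C$ with $|z|>1$, and put $T=zB$. To prove the Theorem, it remains to show that $f$ is hypercyclic for $T$.

\subsection{Approximation up to a scalar}

\begin{lem}\label{approx}
For every $p\in\cP_z$ and $0<\delta<1$, there are $n\in\N$ and $c\in\C$ such that $1\le|c|\le4$ and $\|T^nf-cp\|<\delta$.
\end{lem}

\begin{proof}
Take $N$ and $\zeta$ from \eqref{eig}, and take $r$ from \eqref{L} with $\epsilon=\delta|z|^{-2N}$. Let $k$ be the least integer with $|\zeta|^k\ge4^r$, and put $n=kN$, $c=4^{-r}\zeta^k$. Since $2\le|\zeta|\le4$, we have $1\le|c|\le4$ and $r\le k\le2r$. Thus $r\le n\le2Nr$. As $T^n(4^{-r}p)=cp$ and $B$ is a contraction,
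$$
\|T^nf-cp\|=|z|^n\,\|B^n(f-4^{-r}p)\|<|z|^{2Nr}\epsilon^{\,r}=\delta^r\le\delta .\qedhere
$$
\end{proof}

\subsection{Proof of hypercyclicity}
Let $h$ be a hypercyclic vector for $T$ (Section \ref{rol}). By Lemma \ref{dense}, there are $p_j\in\cP_z$ with $p_j\to h$. By Lemma \ref{approx}, there are $n_j$ and $c_j$ with $1\le|c_j|\le4$ and $T^{n_j}f-c_jp_j\to0$. Along a subsequence, $c_j\to c\ne0$, and then $T^{n_j}f\to ch$.

The closure of the orbit of $f$ is invariant under $T$ and contains $ch$. It therefore contains the dense set $\{c\,T^nh : n\ge0\}$, and so equals $\ell^2$. This proves the Theorem. \qed

\subsection{An explicit vector}
This subsection is not needed for the Theorem. Write $x(n)$ for the $n$-th coordinate of $x$. Let $(p_j)_{j\ge1}$ now be a sequence in $\cP$ in which every element of $\cP$ occurs infinitely often and $\|p_j\|\le j$. (To achieve the bound, replace the terms that violate it by $0$.) Put $f(0)=0$ and
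$$
f(n)=4^{-j!}\,p_j(n)\qquad\text{for } j!\le n<(j+1)!,\quad j\ge1 .
$$
Since $\sum_j j\,4^{-j!}<\infty$, we have $f\in\ell^2$. We check that $f\in\cL$, so that $f$ is a common hypercyclic vector.

Fix $p\in\cP$, with $B^Np=\rho p$, and fix $\epsilon>0$. Take $j$ with $p_j=p$, and put $r=j!$, $R=(j+1)!$. The coordinates of $f-4^{-r}p$ with indices in $[r,R)$ vanish. Hence
\begin{align*}
\|B^r(f-4^{-r}p)\|&\le\|B^Rf\|+\|B^Rp\|\\
&\le\sum_{l>j}l\,4^{-l!}+\rho^{R/N-1}\|p\|\le C\gamma^R\le(C\gamma^{j+1})^r,
\end{align*}
where $\gamma=\max(\frac12,\rho^{1/N})<1$ and $C=2+\|p\|/\rho$; here we used $l\,4^{-l!}\le2^{-l!}$. Since $j$ can be taken arbitrarily large, \eqref{L} follows.

\medskip
Finally, the argument used only that the space is complete, that finite vectors are dense in it, and that $\|B\|\le1$ and $\|S\|\le1$. It therefore applies unchanged to $c_0$ and to $\ell^q$, $1\le q<\infty$.

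\end{document}
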